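\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof of the existence criterion for elementary fixed
points of the BRW smoothing transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iksanov (2004) determined, with no moment assumptions and with infinitely
many summands allowed, when the smoothing transform of a branching random
walk (BRW) has a fixed point whose Laplace-Stieltjes transform satisfies
$1-\varphi(s)\sim ms^{\alpha}$ at zero. The case $\alpha=1$ is the general
form of Biggins' martingale convergence theorem. We give a short
self-contained proof that treats all $\alpha\in(0,1]$ at once. Each
direction comes from iterating one elementary inequality for products and
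then applying one short lemma on random walks. The proof needs no
size-biased tree and no regular variation, and it quotes neither the
Goldie-Maller theorem on perpetuities nor Erickson's test.
\end{abstract}

\section{Introduction}

Throughout, rv stands for random variable, a.s.\ for almost surely, and LST
for the Laplace-Stieltjes transform of a probability distribution on
$[0,\infty)$. Empty sums equal $0$ and empty products equal $1$.

Let $\{X_i\}_{i=1}^{L}$ be a random collection of points of $(0,\infty)$,
where $L$ takes values in $\{0,1,\ldots,\infty\}$. The points may depend on
each other and on $L$ in any way. They generate a \emph{branching random
walk} (BRW), which we describe multiplicatively. The ancestor has weight
$1$, and an individual of weight $w$ has children of weights $wX_i$, an
independent copy of the collection being used for each individual.

The \emph{BRW smoothing transform} $\T$ sends the distribution of a
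nonnegative rv $U$ to that of $\sum_{i=1}^{L}X_iU_i$, where the $U_i$ are
independent copies of $U$, independent of $\{X_i\}_{i=1}^{L}$. It acts on
LSTs by
\begin{equation*}
\T\varphi(s)=\E\prod_{i=1}^{L}\varphi(sX_i),\qquad s>0,
\end{equation*}
and a distribution with LST $\varphi$ is a \emph{fixed point} if
$\T\varphi=\varphi$. Following Iksanov (2004), we call a fixed point
\emph{$\alpha$-elementary} if
\begin{equation}\label{elem}
\lim_{s\downarrow0}\frac{1-\varphi(s)}{s^{\alpha}}=m
\quad\text{for some }m\in(0,\infty).
\end{equation}
Theorem 2 of that paper says exactly when such fixed points exist. Our aim
is a simpler proof of it.

Section 2 states the results and Section 3 proves them. Section 4 compares
the argument with earlier ones and records what is borrowed. The two lemmas
on random walks are proved in the Appendix.

We fix $\alpha\in(0,1]$ and use the following notation.

\smallskip\noindent
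(a) $N:=\sum_{i=1}^{L}X_i^{\alpha}$. When $\E N=1$, the formula
\begin{equation}\label{pair}
\E g(R,Y):=\E\sum_{i=1}^{L}X_i^{\alpha}\,
g\big(\log X_i,\ \alpha^{-1}\log N\big),\qquad g\geq0\text{ Borel},
\end{equation}
defines the distribution of a pair $(R,Y)$ of real rvs. Since
$X_i^{\alpha}\leq N$, we have $R\leq Y$.

\smallskip\noindent
(b) $(R_k,Y_k)$, $k\geq1$, are independent copies of $(R,Y)$, and
\begin{equation*}
S_0:=0,\qquad S_n:=R_1+\cdots+R_n,\qquad
\Pi:=\sum_{n\geq0}e^{\alpha(S_n+Y_{n+1})}\in(0,\infty].
\end{equation*}
A series of this form is called a \emph{perpetuity}.

\smallskip\noindent
(c) $J(y):=0$ for $y\leq0$, and $J(y):=y/A(y)$ for $y>0$, where
\begin{equation*}
A(y):=\E(R^{-}\wedge y)=\int_0^y\P\{R\leq-t\}\,dt.
\end{equation*}
We use $J$ only when $\P\{R<0\}>0$. Then $A$ is positive, nondecreasing and
concave. Hence $J$ is finite and nondecreasing, and $J(cy)\leq cJ(y)$ for
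$c\geq1$.

\smallskip
One convention is in force throughout.

\smallskip\noindent
(\textbf{C}) $\P\{L=1,\ X_1=1\}<1$.

\smallskip\noindent
This excludes only the identity transform, which fixes every distribution.
It is automatic in the supercritical setting $\E L>1$ of Iksanov (2004).

\section{Results}

\subsection{The existence criterion}

The theorem below is Theorem 2 of Iksanov (2004), whose labels (a)--(e) we
keep. For $\alpha=1$ and integrable $R$ it goes back to Biggins (1977) and
Lyons (1997).

\runin{Theorem 1.} For $\alpha\in(0,1]$ the following are equivalent.
\begin{itemize}
\item[(i)] $\T$ has an $\alpha$-elementary fixed point.
\item[(ii)] $\E N=1$ and one of these three conditions holds:
\begin{itemize}
\item[(a)] $-\infty<\E R<0$ and $\E N\log^{+}N<\infty$;
\item[(b)] $\E R=-\infty$ and $\E NJ(\log^{+}N)<\infty$;
\item[(c)] $\E R^{+}=\E R^{-}=\infty$, $\E J(R)<\infty$ and
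$\E NJ(\log^{+}N)<\infty$.
\end{itemize}
\item[(iii)] $\E N=1$ and both of these conditions hold:
\begin{itemize}
\item[(d)] $S_n\to-\infty$ a.s.;
\item[(e)] $\E NJ(\log^{+}N)<\infty$.
\end{itemize}
\end{itemize}
In that case $\alpha$ is the least positive root $\beta$ of
$\E\sum_{i=1}^{L}X_i^{\beta}=1$.

\medskip
The equality $\E N=1$ and the last sentence together are the requirement
``$\beta_1=\alpha$ and Condition D$_{\beta_1}$'' of the original statement.
The two integrals denoted there by $I_{R_{\beta_1}}(\cdot)$ are $\E J(R)$
and $\E NJ(\log^{+}N)$.

The idea of the proof is to compare $1-\prod\varphi(sX_i)$ with
$\sum(1-\varphi(sX_i))$. By (\ref{pair}), taking the expectation of this
sum amounts to making one step of the walk $S_n$. For an upper bound we stop
the walk at the first family that is too heavy. For a lower bound we pay a
factor $\exp(-s^{\alpha}N)$ at each step. This gives two inequalities.

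\runin{Proposition 2.} Let $\E N=1$.

\smallskip\noindent
(a) Let $\varphi$ be the LST of a fixed point, and suppose that
$C:=\sup_{s>0}s^{-\alpha}(1-\varphi(s))$ is finite. Then, for every $K>0$,
\begin{equation}\label{upper}
1-\varphi(1)\leq e^{-\alpha K}
+C\,\P\Big\{\sup_{n\geq0}\,(S_n+Y_{n+1})\leq K\Big\}.
\end{equation}
(b) Put $\varphi_0(s):=\exp(-s^{\alpha})$ and $\varphi_{n+1}:=\T\varphi_n$.
Then $\varphi_n$ increases to the LST $\varphi_*$ of a fixed point (possibly
the point mass at $0$), and
\begin{equation}\label{lower}
\E\exp(-2s^{\alpha}\Pi)\leq\frac{1-\varphi_*(s)}{s^{\alpha}}\leq1,
\qquad s>0.
\end{equation}

What remains concerns only the sequence $S_n+Y_{n+1}$. Lemma 4 shows that
(d) and (e) hold if it is bounded above with positive probability. Lemma 5
shows that each of (a)--(c) makes $\Pi$ finite.

\subsection{Martingale convergence and uniqueness}

Let $W_n$ be the sum of the $\alpha$-th powers of the weights in generation
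$n$. If $\E N=1$, then $W_n$ is a nonnegative martingale with mean $1$, and
we write $W$ for its a.s.\ limit. The martingale plays no role in the proof
of Theorem 1, but its convergence criterion follows at once.

\runin{Corollary 3.} Let $\E N=1$. If (d) and (e) hold, then $W_n\to W$ in
mean, and for each $m>0$ exactly one fixed point satisfies (\ref{elem}). Its
LST is $\E\exp(-ms^{\alpha}W)$. Otherwise $W=0$ a.s.

\medskip
Taking $\alpha=1$ and the points $X_i^{\gamma}/\E\sum_jX_j^{\gamma}$ gives
Biggins' theorem for any additive martingale of a supercritical BRW, in the
form of Alsmeyer and Iksanov (2009, Theorem 1.3).

\section{Proofs of the results}

For finite or infinite sequences $z_i,z_i'\in[0,1]$ with
$b:=\sum(1-z_i)<\infty$, we have
\begin{equation}\label{prod}
be^{-b}\leq1-\prod z_i\leq b,\qquad
\Big|\prod z_i-\prod z_i'\Big|\leq\sum|z_i-z_i'|.
\end{equation}
The first inequality follows from $\prod z_i\leq e^{-b}$ and $e^b\geq1+b$,
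and the other two by telescoping. Next, let $\E N=1$, let $\varphi$ be an
LST and put $\psi(s):=s^{-\alpha}(1-\varphi(s))$. By (\ref{pair}), for Borel
$g\geq0$,
\begin{equation}\label{step}
s^{-\alpha}\,\E\Big[g(N)\sum_{i=1}^{L}\big(1-\varphi(sX_i)\big)\Big]
=\E\big[g(e^{\alpha Y})\,\psi(se^{R})\big].
\end{equation}

\runin{Proof of Proposition 2.} (a) Put $\delta:=e^{-\alpha K}$ and $s=e^x$.
When $\delta s^{\alpha}N\leq1$, bound $1-\prod\varphi(sX_i)$ by
$\sum(1-\varphi(sX_i))$. Otherwise bound it by $\delta s^{\alpha}N$, which
exceeds $1$. Take expectations and divide by $s^{\alpha}$. By (\ref{step})
and (\ref{pair}),
\begin{equation*}
\psi(e^x)\leq\E\big[\psi(e^{x+R});\ x+Y\leq K\big]+\delta\,\P\{x+Y>K\}.
\end{equation*}
Thus the bounded function $h(x):=\psi(e^x)-\delta$ satisfies
\begin{equation*}
h(x)\leq\E\big[h(x+R);\ x+Y\leq K\big],\qquad x\in\mathbb{R}.
\end{equation*}
Iterating from $x=0$ and using $h\leq C$, we get
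\begin{equation*}
1-\varphi(1)-\delta=h(0)\leq
C\,\P\{S_k+Y_{k+1}\leq K\text{ for }0\leq k<n\}.
\end{equation*}
Letting $n\to\infty$ gives (\ref{upper}).

(b) The function $\varphi_0$ is the LST of a positive stable distribution,
or of the point mass at $1$ if $\alpha=1$. By Jensen's inequality,
$\varphi_1(s)=\E\exp(-s^{\alpha}N)\geq\varphi_0(s)$. Since $\T$ preserves
order, $\varphi_n$ increases to a limit $\varphi_*$, and
$0\leq1-\varphi_n(s)\leq s^{\alpha}$ for all $n$. This bound rules out mass
at infinity, so each $\varphi_n$ is an LST, and so is $\varphi_*$ by the
continuity theorem. It also gives the upper bound in (\ref{lower}). By
(\ref{prod}),
\begin{equation*}
0\leq\T\varphi_*(s)-\varphi_{n+1}(s)
\leq\E\sum_{i=1}^{L}(\varphi_*-\varphi_n)(sX_i).
\end{equation*}
The $i$-th summand is at most $s^{\alpha}X_i^{\alpha}$, so dominated
convergence yields $\T\varphi_*=\varphi_*$.

Put $\psi_n(s):=s^{-\alpha}(1-\varphi_n(s))$. Apply the first inequality in
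(\ref{prod}) to $z_i=\varphi_n(sX_i)$, for which $b\leq s^{\alpha}N$. By
(\ref{step}),
\begin{equation*}
\psi_{n+1}(s)\geq\E\big[\exp(-s^{\alpha}e^{\alpha Y})\,\psi_n(se^{R})\big].
\end{equation*}
Since $\psi_0(s)\geq\exp(-s^{\alpha})$, iteration gives, for $n\geq1$,
\begin{equation*}
\psi_n(s)\geq\E\exp\Big(-s^{\alpha}\sum_{k=0}^{n-1}e^{\alpha(S_k+Y_{k+1})}
-s^{\alpha}e^{\alpha S_n}\Big)\geq\E\exp(-2s^{\alpha}\Pi),
\end{equation*}
where we used $S_n\leq S_{n-1}+Y_n$. Let $n\to\infty$. \qed

\runin{Proof of Theorem 1.} We first rewrite (e), assuming $\E N=1$ and
$\P\{R<0\}>0$. We have $\E NJ(\log^{+}N)=\E J(\alpha Y)$ by (\ref{pair}),
and $\alpha J(Y)\leq J(\alpha Y)\leq J(Y)$. Therefore
\begin{equation}\label{eone}
\text{(e)}\iff\E J(Y)<\infty.
\end{equation}
If also $\E R^{-}<\infty$, then $J(y)\sim y/\E R^{-}$ as $y\to\infty$, and
so
\begin{equation}\label{etwo}
\text{(e)}\iff\E Y^{+}<\infty\iff\E N\log^{+}N<\infty.
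\end{equation}

\smallskip\noindent
\emph{(i) implies (iii).} Let $\varphi=\T\varphi$ satisfy (\ref{elem}). Then
$0<\varphi(1)<1$. The function $\psi(s)=s^{-\alpha}(1-\varphi(s))$ is
bounded, since it tends to $m$ at zero and is at most $s^{-\alpha}$. Keeping
only finitely many factors of the product, and then letting their number
grow, we see that
\begin{equation*}
\liminf_{s\downarrow0}\,s^{-\alpha}
\Big(1-\prod_{i=1}^{L}\varphi(sX_i)\Big)\geq mN.
\end{equation*}
Fatou's lemma gives $\E N\leq1$. By (\ref{prod}),
$\psi(s)\leq\E\sum X_i^{\alpha}\psi(sX_i)$, and dominated convergence now
gives $m\leq m\,\E N$. Hence $\E N=1$.

Suppose that $R=0$ a.s. Then all $X_i$ equal $1$ a.s., so $\E L=1$ and
$\varphi(1)=\E\varphi(1)^{L}$. Strict convexity of $t\mapsto\varphi(1)^t$
forces $L=1$ a.s., contrary to (C). Thus $\P\{R=0\}<1$.

Choose $K>0$ with $e^{-\alpha K}<1-\varphi(1)$. Then the probability in
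(\ref{upper}) is positive, and Lemma 4 together with (\ref{eone}) gives (d)
and (e).

\smallskip\noindent
\emph{(iii) implies (ii).} By (d), $\P\{R<0\}>0$. If $\E R^{-}=\infty$, then
(b) or (c) holds, because $\E J(R)\leq\E J(Y)<\infty$. If $\E R^{-}<\infty$,
then (\ref{etwo}) gives $\E N\log^{+}N<\infty$ and
$\E R^{+}\leq\E Y^{+}<\infty$. So $R$ is integrable, (d) forces $\E R<0$,
and (a) holds.

\smallskip\noindent
\emph{(ii) implies (i).} By (\ref{eone}) and (\ref{etwo}), each of (a)--(c)
implies the hypotheses of Lemma 5. Hence $\Pi<\infty$ a.s., and
(\ref{lower}) shows that $\varphi_*$ satisfies (\ref{elem}) with $m=1$.

\smallskip
Finally, let (iii) hold and $0<\beta<\alpha$. By (\ref{pair}), (d) and
Fatou's lemma,
$(\E\sum X_i^{\beta})^n=\E e^{(\beta-\alpha)S_n}\to\infty$. So $\beta$ is
not a root. \qed

\runin{Proof of Corollary 3.} Conditioning on the first generation shows, by
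induction, that $\varphi_n(s)=\E\exp(-s^{\alpha}W_n)$. Hence
$\varphi_*(s)=\E\exp(-s^{\alpha}W)$, and
$s^{-\alpha}(1-\varphi_*(s))\to\E W\in[0,1]$ as $s\downarrow0$. If $\E W>0$,
this fixed point is $\alpha$-elementary, so (d) and (e) hold. Conversely,
under (d) and (e) the limit was just shown to be $1$, and Scheff\'e's lemma
gives convergence in mean.

In that case $\varphi_*(m^{1/\alpha}s)$ is the LST of a fixed point
satisfying (\ref{elem}). If $\varphi$ and $\widetilde\varphi$ are two such
LSTs, then $\Delta(s):=s^{-\alpha}|\varphi(s)-\widetilde\varphi(s)|$ is
bounded and tends to $0$ at zero. By (\ref{prod}) and (\ref{pair}),
$\Delta(s)\leq\E\Delta(se^{R})$. Hence
$\Delta(s)\leq\E\Delta(se^{S_n})\to0$ by (d). \qed

\section{Comments and some references}

4.1. For $\alpha=1$, Iksanov (2004) identifies the fixed point with the
martingale limit. He then uses Lyons' (1997) measure on trees with a
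distinguished ray, a Radon-Nikodym criterion, and several results of Goldie
and Maller (2000). For $\alpha<1$ he adds a regular variation theorem, based
on the integrated Cauchy functional equation, and a Tauberian argument
showing that $\varphi(s^{1/\alpha})$ is an LST. The simplest earlier proof
of the general martingale criterion that we know is that of Alsmeyer and
Iksanov (2009). It also goes through the size-biased tree and takes the
Goldie-Maller theorem as given. When $R$ is integrable and $\alpha=1$,
Lyons' proof is already short.

In the present proof, Proposition 2 replaces the tree, the change of measure
on it and the identification with the martingale limit. Since (\ref{upper})
needs only the boundedness of $\psi$, the case $\alpha<1$ requires no extra
argument. The Appendix replaces the appeal to perpetuity theory, and the
equivalence of (ii) and (iii) comes out of the cycle of implications.

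\medskip\noindent
4.2. The pair $(R,Y)$ describes one step along Lyons' ray, and (\ref{upper})
and (\ref{lower}) are analytic counterparts of his two estimates for the
martingale. Related bounds obtained by change of measure are in Biggins and
Kyprianou (2004). The link with perpetuities is due to Iksanov (2004).
Following $s^{-\alpha}(1-\varphi(s))$ along the walk $S_n$ is the method of
Biggins (1977) and Durrett and Liggett (1983). There the nonlinearity is an
additive error that has to be estimated, whereas here it becomes a stopping
rule or a multiplicative factor. Starting from $\exp(-s^{\alpha})$ is the
stable transformation of Durrett and Liggett. The uniqueness argument in
Corollary 3 is standard and is the one in Iksanov (2004, Proposition 3).

\medskip\noindent
4.3. The statements of Lemmas 4 and 5 are known: they follow from the work
of Goldie and Maller (2000) and from Erickson's (1973) test for the drift of
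a walk with undefined mean. The proof of Lemma 4 adapts an argument that
Alsmeyer and Iksanov (2009, Lemmas 3.3 and 3.4) give for monotone walks.
Inequality (\ref{green}) combines Erickson's bound for renewal functions
with the time reversal of Feller (1971, Section XII.2). The splitting in the
proof of Lemma 5 yields the drift of $S_n$ and the finiteness of $\Pi$
together, in all three cases (a)--(c). We have not seen this use of the
splitting, or the direct derivation of Proposition 2, elsewhere.

\medskip\noindent
4.4. We do not treat the separate question of whether nonelementary fixed
points can coexist with elementary ones. For $\alpha<1$ they can in the
lattice case. See Alsmeyer, Biggins and Meiners (2012, Sections 2 and 3),
who also report a correction to Proposition 3 of Iksanov (2004) for
$\alpha<1$.

\section{Appendix}

Here $(R,Y)$ is any pair of real rvs with $R\leq Y$, and $S_n$, $\Pi$, $A$
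and $J$ are built from it as in Section 1. Besides the strong law of large
numbers, the paper uses one textbook fact about random walks (Feller (1971),
Section XII.2). If $\P\{R=0\}<1$, then either $S_n\to-\infty$ a.s.\ or
$\limsup S_n=+\infty$ a.s.; for integrable $R$, the first alternative holds
if and only if $\E R<0$.

\runin{Lemma 4.} Let $\P\{R=0\}<1$, and suppose that for some $K>0$ the
event $G:=\{\sup_{n\geq0}(S_n+Y_{n+1})\leq K\}$ has probability $p>0$. Then
$S_n\to-\infty$ a.s.\ and $\E J(Y)<\infty$.

\runin{Proof.} On $G$ we have $S_{n+1}\leq S_n+Y_{n+1}\leq K$ for all $n$.
Hence $S_n\to-\infty$ a.s., and in particular $\P\{R<0\}>0$.

Put $G_n:=\{S_k+Y_{k+1}\leq K\text{ for }0\leq k<n\}$. The pair
$(R_{n+1},Y_{n+1})$ is independent of $(1_{G_n},S_n)$. Let $y>0$. The
downward steps that the walk makes until it first enters $(-\infty,-y]$ add
up to at least $y$, and this stays true if each is truncated at $y$. So,
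a.s.,
\begin{equation*}
y1_{G}\leq\sum_{n\geq0}1_{G_n\cap\{S_n>-y\}}\,(R_{n+1}^{-}\wedge y).
\end{equation*}
Taking expectations and dividing by $A(y)$ gives
\begin{equation*}
pJ(y)\leq\sum_{n\geq0}\P(G_n\cap\{S_n>-y\}),
\end{equation*}
which holds trivially for $y\leq0$ as well. Integrate with respect to the
distribution of $Y-K$:
\begin{equation*}
p\,\E J(Y-K)\leq\sum_{n\geq0}\P(G_n\cap\{S_n+Y_{n+1}>K\})
=\sum_{n\geq0}\P(G_n\setminus G_{n+1})\leq1.
\end{equation*}
It remains to note that $J(Y)\leq J(2K)+2J(Y-K)$. \qed

\runin{Lemma 5.} Suppose that $\E R^{-}=\infty$ or $\E R^{+}<\E R^{-}$, and
that $\E J(Y)<\infty$. Then $\Pi<\infty$ a.s.

\runin{Proof.} Choose $\varepsilon\in(0,1)$ such that
$\E(R^{+}\wedge K)<(1-\varepsilon)\E R^{-}$ for every $K>0$. Fix $K>0$, and
let $V_n$ be the random walk with $V_0=0$ and steps
\begin{equation*}
\xi_k:=(R_k-K)^{+}-\varepsilon R_k^{-}.
\end{equation*}
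The walk $S_n-V_n$ has steps $(R_k^{+}\wedge K)-(1-\varepsilon)R_k^{-}$,
whose mean lies in $[-\infty,0)$. By the strong law,
$\sum_ne^{\alpha(S_n-V_n)}<\infty$ a.s. Therefore $\Pi<\infty$ a.s.\ on
$\{\tau=\infty\}$, where
\begin{equation*}
\tau:=\inf\{n\geq0:\ V_n+Y_{n+1}>K\}.
\end{equation*}
To bound $\P\{\tau<\infty\}$, we show that for all real $y$
\begin{equation}\label{green}
H(y):=\sum_{n\geq0}\P\Big\{\max_{k\leq n}V_k\leq0,\ V_n>-y\Big\}
\leq\frac{2}{\varepsilon}J(y).
\end{equation}
Both sides vanish for $y\leq0$, so let $y>0$. Reversing the order of the
first $n$ steps shows that the $n$-th term equals $\P(D_n)$, where
$D_n:=\{V_n=\min_{k\leq n}V_k>-y\}$. The nonincreasing sequence
$M_n:=(\min_{k\leq n}V_k)\vee(-2y)$ stays in $[-2y,0]$, and on $D_n$
\begin{equation*}
M_n-M_{n+1}\geq\xi_{n+1}^{-}\wedge y
\geq\varepsilon(R_{n+1}^{-}\wedge y).
\end{equation*}
Since $R_{n+1}$ is independent of $D_n$, summing over $n$ and taking
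expectations gives $\varepsilon A(y)H(y)\leq2y$. This is (\ref{green}).

Now $\xi_{k+1}\leq(Y_{k+1}-K)^{+}$, that is,
$V_{k+1}\leq\max(V_k,\ V_k+Y_{k+1}-K)$. On $\{\tau=n\}$ we therefore have
$V_0,\ldots,V_n\leq0$ by induction, and also $V_n>-(Y_{n+1}-K)$. As
$Y_{n+1}$ is independent of $(V_0,\ldots,V_n)$,
\begin{equation*}
\P\{\Pi=\infty\}\leq\P\{\tau<\infty\}\leq\E H(Y-K)
\leq\frac{2}{\varepsilon}\,\E J(Y-K).
\end{equation*}
The rv $J(Y-K)$ is at most $J(Y)$ and vanishes once $K\geq Y$. Since
$\varepsilon$ does not depend on $K$, letting $K\to\infty$ finishes the
proof. \qed

\end{document}
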